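\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}

\title{Symmetry Rules Effectively Simulate Extended Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study propositional proof systems with a symmetry rule, which allows a derived clause to be reused under a renaming of its variables. The rule was introduced by Krishnamurthy, and has global, local and dynamic forms. Extended resolution (ER) simulates all of them. We prove a converse: all of them simulate ER once the formula is padded with satisfiable clauses that depend only on the number of variables and on a size bound.

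Very small symmetries suffice. For the global rule we need only permutations that move at most 28 variables. For the local rule we need only negate one variable at a time, or swap two. Hence every nontrivial level of the local and dynamic hierarchies of small symmetries is effectively equivalent to ER and exponentially stronger than resolution. This confirms two conjectures of Gaevoy.

It follows that these systems have the same canonical NP pair as ER, and do not have feasible interpolation if RSA is secure. We also show that Frege simulates any one of them, or simulates permutation Frege, if and only if it simulates extended Frege. This answers one half of a question of Buss from 1995, as far as is possible without separating Frege from extended Frege.
\end{abstract}

\section{Introduction}

Many formulas that are hard for SAT solvers are highly symmetric, and a solver that ignores this will refute isomorphic subproblems over and over. The oldest proof systems designed to avoid the repetition are due to Krishnamurthy~\cite{Kri85}. They add a \emph{symmetry rule} to resolution: once a clause has been derived, its image under a symmetry may be written down immediately. The symmetry may preserve the whole formula (the \emph{global} rule), or only send the input clauses that were used to input clauses (the \emph{local} rule). Urquhart~\cite{Urq99} allowed symmetries to negate variables. Szeider~\cite{Sze05} allowed them to act on derived clauses (the \emph{dynamic} rule), and also considered non-injective maps.

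These systems have short proofs of the pigeonhole principle and of inconsistent linear systems of bounded width~\cite{Kri85,Urq99,SS21}. For the global and local rules there are exponential lower bounds~\cite{Urq99,AU00,Sze05}. However, the lower bounds use formulas from which the useful symmetries have been removed, so they say little about what the rule can do when symmetries are present. Extended resolution is an upper bound on its power. To our knowledge it was not known whether the weaker Frege system is an upper bound as well, or whether any of the systems has feasible interpolation.

There is a similar gap when the rule is added to Frege. Buss~\cite{Bus95} showed that Frege with a rule for renaming variables is equivalent to extended Frege (EF). His proof identifies different variables with each other. He left open the strength of \emph{permutation Frege}, in which renamings must be injective: is it simulated by Frege, and does it simulate EF?

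At the other end of the scale, Gaevoy~\cite{Gae26} recently studied symmetries that move at most $k$ variables, as a model of what solvers can detect in practice. He proved that the global and local systems form strict hierarchies as $k$ grows, and that the global rule with $k=1$ adds nothing to resolution. He conjectured that the local rule with $k=1$ is stronger than resolution, and likewise the dynamic rule, for which he reports no nontrivial bounds.

We approach these questions with an idea of Buss and Thapen~\cite{BT21}, which has its roots in work of Kullmann~\cite{Kul99}. They consider redundancy rules that may not introduce variables. They show that if dummy variables are placed in the formula beforehand, then even the weakest such rule can make the dummies behave, without loss of generality, like extension variables. Consequently a system closed under restrictions cannot simulate the rule unless it simulates ER.

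A redundancy rule can simply add the definition of an extension variable. A symmetry rule cannot, since everything it derives is implied by the formula. We therefore run the argument backwards. We first derive a clause saying that some dummy variable has the wrong value, and then use symmetries to remove the literals of this clause one at a time. The work lies in finding one padding, with only small symmetries, that does this for all ER proofs of a given size.

Section~\ref{sec:sim} proves the simulations, which are summarized in Table~\ref{tab}. The names of the systems are explained in Section~\ref{sec:rules}. For the local and dynamic rules the classification is complete.

Section~\ref{sec:rel} draws the consequences. We obtain exponential separations from resolution, constant-depth Frege and cutting planes, which prove both of Gaevoy's conjectures. We show that Frege can simulate these systems, or permutation Frege, only by simulating EF. Lastly we treat canonical NP pairs and interpolation. We do not decide whether permutation Frege simulates EF without padding; see Section~\ref{sec:open}.

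\begin{table}[t]
\centering
\begin{tabular}{lcc}
 & equivalent to resolution & simulates ER with padding\\ \hline
$k$-SR-I, \ $k$-SRC-I & $k=1$ & $k\ge 28$\\
$k$-SR-II, \ $k$-SR-III & $k=1$ & $k\ge 2$\\
$k$-SRC-II, \ $k$-SRC-III & never & $k\ge 1$
\end{tabular}
\caption{The strength of small symmetries. The entry $k=1$ is due to Gaevoy~\cite{Gae26} for SRC-I and is trivial elsewhere.}\label{tab}
\end{table}

We remark on some related work. Arai~\cite{Ara00} proved that Frege simulates a cut-free calculus with non-injective renaming if and only if it simulates EF. Buss and Yolcu~\cite{BY24} gave an effective simulation of resolution by regular resolution, and used closure under substitutions as we do. In Section~\ref{sec:global} the flip of a bit is represented by a permutation of variables that record local information about it. A similar device is used by Scheder and Tantow~\cite{ST25}, following Buchheim and J\"unger, to show that finding a locally minimal string in an orbit is hard.

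\subsection{Preliminaries}

A \emph{clause} is a set of literals containing no complementary pair. A \emph{substitution} $\sigma$ maps variables to literals or constants. It \emph{satisfies} a clause $C$ if $\sigma(C)$ contains $1$ or a complementary pair, or equivalently if $\sigma(C)$ is true under every assignment. To form $\Gamma_{|\sigma}$ from a set of clauses $\Gamma$, we apply $\sigma$, discard the satisfied clauses and delete the constant $0$.

Resolution has no weakening rule. We use two standard facts about it. A refutation can be adapted, with no increase in length, when its initial clauses are replaced by subclauses. And if unit propagation refutes $\Delta$ together with the negation of $C$, then some subclause of $C$ has a short resolution derivation from $\Delta$ (see~\cite[Section~1.1]{BT21}). In ER we may also introduce the three clauses expressing $x\leftrightarrow(p\wedge q)$, where $x$ is new and $p,q$ are literals on two different earlier variables. ER and EF are equivalent~\cite{CR79}.

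All simulations are computable in polynomial time. A system is \emph{closed under substitutions} if a refutation of $\Gamma_{|\sigma}$ can be computed in polynomial time from $\sigma$ and a refutation of $\Gamma$. Resolution, cutting planes, constant-depth Frege, Frege and EF have this property.

\begin{defi}\label{def:pad}
A \emph{padding} is a polynomial time function which, given $n$ and $m$ in unary, outputs a set of clauses $X=X_0\cup X_1\cup\dots\cup X_n$, in the variables $x_1,\dots,x_n$ and some \emph{dummy} variables, and a substitution $\theta$, such that
\begin{enumerate}
\item $\theta$ fixes each $x_j$, sends each dummy to a constant or to a literal on some $x_j$, and satisfies every clause of $X$;
\item $x_j$ occurs only in the part $X_j$, and $\theta$ sends to a constant every dummy that occurs in two different parts.
\end{enumerate}
A system $\calP$ \emph{simulates ER with padding} if there is a padding with the following property. Given $m$ in unary and an ER refutation of $\Gamma(x_1,\dots,x_n)$ of size at most $m$, we can compute in polynomial time a $\calP$-refutation of $\Gamma\cup X$.
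\end{defi}

By item~1, $\Gamma\cup X$ is satisfiable exactly when $\Gamma$ is, and $(\Gamma\cup X)_{|\theta}=\Gamma$. So this is an effective simulation in the sense of Pitassi and Santhanam~\cite{PS10}. It is essential that $X$ does not depend on the refutation, since otherwise we could just put the extension clauses into it. Item~2 is used only for interpolation.

\subsection{Inference rules}\label{sec:rules}

We follow the definitions in~\cite{Gae26}. A \emph{renaming} is a permutation of the literals that commutes with negation. It is \emph{positive} if it sends variables to variables. It is a \emph{flip} if it sends each variable to itself or its negation. Flips are involutions and commute with each other.

\begin{defi}
Suppose that a clause $C$ has been inferred from a set of clauses $\Delta$, that $\varphi$ is a renaming, and that all clauses of $\varphi(\Delta)$ are input clauses or have been derived. The \emph{symmetry rule} infers $\varphi(C)$ from $\varphi(\Delta)$. In a refutation of $\Gamma$, such a step is \emph{global} if $\Delta=\varphi(\Delta)=\Gamma$, and is \emph{local} if $\Delta$ and $\varphi(\Delta)$ are subsets of $\Gamma$.
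\end{defi}

The systems SRC-I, SRC-II and SRC-III are resolution with respectively global, local and arbitrary (dynamic) symmetry steps. In SR-I, SR-II and SR-III the renamings must be positive. A prefix $k$ means that each renaming moves at most $k$ variables. Global steps are local, so SR-I is the weakest of the six systems without a prefix.

ER simulates all of these systems. Indeed, an inference of $C$ from $\Delta$ can be recorded as the tautology $\bigwedge\Delta\to C$. A symmetry step then becomes a use of the substitution rule, and EF simulates Frege with this rule~\cite{KP89}. The same argument covers Szeider's non-injective systems.

\subsection{Two preparatory lemmas}

The first lemma lets us use clauses that are available only with extra literals attached.

\begin{lem}\label{lem:side}
Suppose $\Gamma\cup\Delta$ has a resolution refutation $\Pi$. For each $D\in\Delta$, let $S_D$ be a set of variables that do not occur in $\Gamma\cup\Delta$. Then from $\Gamma\cup\{D\vee S_D: D\in\Delta\}$ there is a resolution derivation, no longer than $\Pi$, of a subclause of $\bigcup_D S_D$.
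\end{lem}

\begin{proof}
Repeat the steps of $\Pi$. The extra variables occur only positively and are never pivots, so they are carried to the last line.
\end{proof}

The second lemma places every ER proof on one graph of bounded degree. Fix $n$ and $m$, and let $N=n+m$. The \emph{grid} is a directed acyclic graph whose nodes are the \emph{inputs} $x_1,\dots,x_n$ and the \emph{cells}
\[
b_{i,j}\quad(1\le j\le i\le N)\qquad\text{and}\qquad a_{i,j}\quad(n<i\le N,\ 0\le j<i).
\]
The parents of the cells are as follows.
\begin{itemize}
\item For $j<i$, the cell $b_{i,j}$ has the parent $b_{i-1,j}$.
\item The cell $b_{i,i}$ has the parent $x_i$ if $i\le n$, and the parent $a_{i,i-1}$ if $i>n$.
\item The cell $a_{i,0}$ has no parents. For $j\ge1$, the cell $a_{i,j}$ has the parents $a_{i,j-1}$ and $b_{i,j}$.
\end{itemize}
Thus an $a$-cell has at most two parents and one child. A $b$-cell has one parent and at most two children, at most one of each kind. We list the cells as $c_1,\dots,c_M$, with parents before children.

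A \emph{program} $g$ assigns to each cell $c$ a Boolean function $g_c$ of its parents. Take a variable $d_c$ for each cell, and let $d_{x_j}$ mean $x_j$. Let $\Def_c$ be the set of all clauses, in the variables of $c$ and its parents, which follow from the statement that $d_c$ equals $g_c$ applied to the variables of the parents. Let $\Def(g)=\bigcup_c\Def_c$.

\begin{lem}\label{lem:grid}
From an ER refutation of $\Gamma(x_1,\dots,x_n)$ of size at most $m$ we can compute, in time polynomial in $n+m$, a program $g$ and a resolution refutation of $\Gamma\cup\Def(g)$. No function $g_c$ is identically $0$.
\end{lem}

\begin{proof}
Name the extension variables $x_{n+1},x_{n+2},\dots$ in order. Let every $b$-cell copy its parent, and let every $a_{i,0}$ be constantly $1$. Suppose $x_i$ is defined as $p\wedge q$. If $p$ or $q$ is a literal on $x_j$, let $a_{i,j}$ be the conjunction of $a_{i,j-1}$ with the corresponding literal on $b_{i,j}$. Let every other $a_{i,j}$ copy $a_{i,j-1}$.

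Now rename each extension variable $x_i$ as $d_{b_{i,i}}$. Unit propagation in $\Def(g)$ carries the value of $x_j$ down column $j$. If $p=q=1$, it then sets all $a$-cells in row $i$ to $1$, and so sets $x_i=1$. If $p=0$ or $q=0$, it sets the $a$-cells in row $i$ to $0$ from that column onwards, and so sets $x_i=0$. Hence a subclause of each extension clause has a short derivation from $\Def(g)$. We use these subclauses in place of the extension clauses.
\end{proof}

\section{Simulations}\label{sec:sim}

\begin{thm}\label{thm:main}
Each of the systems $28$-SR-I, $1$-SRC-II and $2$-SR-II simulates ER with padding.
\end{thm}

Both constructions below attach to each cell $c$ a set $V_c$ of boundedly many variables, and a set $X_c$ of clauses in those variables. The padding is $X=\bigcup_c X_c$, so it has $O(N^2)$ clauses. For Definition~\ref{def:pad}, the part $X_j$ is the set attached to the cell $b_{j,j}$, for $1\le j\le n$, and $X_0$ consists of all the other sets. The program $g$ is used only in the refutation.

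\subsection{Global symmetries}\label{sec:global}

Think of each cell as holding an arbitrary bit. The dummy variables record, for every function that the cell might be asked to compute, whether the cell disagrees with that function.

Formally, we take a dummy $y_{c,h}$ for each cell $c$ and each Boolean function $h$ of the parents of $c$. A \emph{state} $z$ gives a bit $z_u$ to every node $u$ of the grid. It determines the assignment
\[
x_j=z_{x_j},\qquad y_{c,h}=z_c\oplus h(z_u: u\text{ a parent of }c).
\]
In particular, for the constant functions, $y_{c,0}=z_c$ and $y_{c,1}=\neg z_c$. The set $V_c$ consists of all the variables $y_{c,h}$, the variables $y_{u,0}$ and $y_{u,1}$ for each cell $u$ that is a parent of $c$, and $x_j$ if this is the parent of $c$. The set $X_c$ consists of all clauses over $V_c$ that are true in every state.

Let $\theta$ send each dummy to its value when all cells hold $0$. This value is a constant or a literal on some $x_j$, because a cell has at most one input as a parent. So $\theta$ satisfies $X$. For $j\le n$ and $c=b_{j,j}$, the only variables that $V_c$ shares with other cells are $y_{c,0}$ and $y_{c,1}$, and these go to constants. Hence we have a padding.

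For a cell $c$, define a permutation $\pi_c$ of the variables by
\[
y_{c,h}\mapsto y_{c,\neg h},\qquad y_{c',h}\mapsto y_{c',h^c}\quad\text{for each child $c'$ of $c$},
\]
where $h^c$ is $h$ with its argument $c$ negated. All other variables are fixed.

\begin{lem}\label{lem:pi}
The permutation $\pi_c$ moves at most $28$ variables and maps $\Gamma\cup X$ onto itself.
\end{lem}

\begin{proof}
Of the $16$ functions of two arguments, $12$ depend on a given argument. Of the $4$ functions of one argument, $2$ do. So $\pi_c$ moves at most $16+12$ variables if $c$ is an $a$-cell, and at most $4+2+12$ if $c$ is a $b$-cell.

It fixes $\Gamma$, since it fixes every $x_j$. It maps each set $V_{c'}$ onto itself, since it swaps $y_{c,0}$ with $y_{c,1}$ and fixes $y_{u,0}$ and $y_{u,1}$ for all $u\ne c$. Finally, the value of $\pi_c(y)$ in a state $z$ is the value of $y$ in the state obtained from $z$ by flipping $z_c$. So $\pi_c$ preserves the property of being true in every state, and thus permutes each $X_{c'}$.
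\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $28$-SR-I]
Take $g$ and the refutation of $\Gamma\cup\Def(g)$ from Lemma~\ref{lem:grid}, and rename each $d_c$ as $y_{c,0}$. Call $y_{c,g_c}$ the \emph{error variable} of $c$. It does not occur in $\Gamma\cup\Def(g)$, because $g_c$ is not identically $0$. In a state where it is false, $c$ holds the value prescribed by $g_c$. Therefore $D\vee y_{c,g_c}\in X_c$ for every $D\in\Def_c$. By Lemma~\ref{lem:side}, we can derive from $\Gamma\cup X$ a clause $K$ consisting of error variables.

If $K$ is not empty, write $K=K'\vee y_{c,g_c}$, where $c$ is the last cell whose error variable is in $K$. The permutation $\pi_c$ only moves variables of $c$ and its children, so it fixes $K'$. By Lemma~\ref{lem:pi}, one global symmetry step gives
\[
K'\vee y_{c,\neg g_c}.
\]
The clause $\neg y_{c,g_c}\vee\neg y_{c,\neg g_c}$ is in $X_c$. Resolving it with these two clauses gives $K'$. After at most $M$ such rounds we reach the empty clause.
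\end{proof}

\subsection{Local symmetries}\label{sec:local}

We now use dummies whose values are determined by the padding, and we store the computation in the signs with which they are used. One further dummy acts as a switch. While it is flipped, the clauses in use are trivially true, and this lets us flip other variables one at a time.

The dummies are $d_c$ for each cell $c$, a variable $r_e$ for each edge $e$ of the grid, and the switch $s$. Let $\In(c)$ and $\Out(c)$ be the sets of edges entering and leaving $c$. The substitution $\theta$ sends $r_e$ to $x_j$ if the edge $e$ leaves the input $x_j$. It sends all other dummies to $0$. Put
\[
V_c=\{d_c,s\}\cup\{d_u, r_e : e=(u,c)\in\In(c)\},
\]
and let $X_c$ consist of all clauses over $V_c$ that $\theta$ satisfies. For $j\le n$ and $c=b_{j,j}$, the only variables that $V_c$ shares with other cells are $d_c$ and $s$. So this is a padding.

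Fix the program $g$ from Lemma~\ref{lem:grid}. Let $H$ be the set of all clauses
\[
D\ \vee\bigvee_{e\in\In(c)}r_e\ \vee\ s\qquad\text{for $c$ a cell and $D\in\Def_c$.}
\]
For a cell $c$ and a map $\beta:\In(c)\to\{0,1\}$, define a flip $\varphi_{c,\beta}$ as follows. It negates $r_e$ for each $e\in\In(c)$ with $\beta(e)=1$. If $g_c(\beta)=1$, it also negates $d_c$, and $r_e$ for each $e\in\Out(c)$. Informally, $c$ guesses that its parents have the values $\beta$, and announces the result to its children. For a map $\alpha$ from all edges to $\{0,1\}$, write $\alpha_c$ for its restriction to $\In(c)$, and let $\varphi_\alpha$ be the product of the flips $\varphi_{c,\alpha_c}$ over all cells $c$.

\begin{lem}\label{lem:alpha}
For every $\alpha$ we have $\varphi_\alpha(H)\subseteq X$.
\end{lem}

\begin{proof}
Fix values for $x_1,\dots,x_n$ and extend them to the dummies using $\theta$. For an input $u$, let $v_u$ be its value. For a cell $u$, let $v_u=g_u(\alpha_u)$. Then for every node $u$ the literal $\varphi_\alpha(d_u)$ has the value $v_u$.

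We claim that for every edge $e=(u,c)$ the literal $\varphi_\alpha(r_e)$ has the value $\alpha(e)\oplus v_u$. If $u$ is a cell, then $r_e$ has the value $0$ and is negated $\alpha(e)+v_u$ times. If $u$ is an input, then $r_e$ has the value $v_u$ and is negated $\alpha(e)$ times. This proves the claim.

Now consider a clause of $H$ arising from $D\in\Def_c$. If $\alpha(e)\ne v_u$ for some $e=(u,c)$, then $\varphi_\alpha(r_e)$ is true. Otherwise $v_c$ equals $g_c$ applied to the values $v_u$ of the parents, so $\varphi_\alpha(D)$ is true. Thus the image of the clause is true for all values of $x_1,\dots,x_n$. This means that $\theta$ satisfies it, so it is in $X_c$.
\end{proof}

\begin{lem}\label{lem:switch}
Let $\Delta\subseteq X$ be a set of clauses that all contain the literal $s$. Let $\chi$ be a flip of $t$ dummies other than $s$, such that $\chi(\Delta)\subseteq X$. If $C$ has been inferred from $\Gamma\cup\Delta$, then $\chi(C)$ can be inferred from $\Gamma\cup\chi(\Delta)$ by $t+2$ local symmetry steps, each of which negates one variable.
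\end{lem}

\begin{proof}
Negate $s$, then negate the $t$ variables in turn, then negate $s$ again. None of these steps affects $\Gamma$. At every intermediate stage, the image of a clause of $\Delta$ is a clause over some $V_c$ that contains $\neg s$. It is satisfied by $\theta$, so it is in $X$. The final image is in $X$ by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $1$-SRC-II]
Let $R_t$ consist of $s$ and all variables $r_e$ such that $e$ enters one of $c_1,\dots,c_t$. Define
\[
H_M=H,\qquad H_{t-1}=\bigcup_\beta\varphi_{c_t,\beta}(H_t),\qquad
\psi_t=\varphi_{c_1,0}\cdots\varphi_{c_t,0},
\]
where $0$ stands for the map that is constantly $0$, and $\psi_0$ is the identity. For $t\ge1$, every clause in $\psi_{t-1}\varphi_{c_t,\beta}(H_t)$ belongs to $\varphi_\alpha(H)$ for some $\alpha$. So by Lemma~\ref{lem:alpha},
\begin{equation}\label{eq:inX}
\psi_{t-1}\varphi_{c_t,\beta}(H_t)\subseteq X\qquad\text{for all $\beta$.}
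\end{equation}
In particular $\psi_t(H_t)\subseteq X$. All these clauses contain $s$.

For $t=M,M-1,\dots,0$ we infer $\psi_t(K_t)$ from $\Gamma\cup\psi_t(H_t)$, for some clause $K_t\subseteq R_t$. To start, Lemmas~\ref{lem:grid} and~\ref{lem:side} give a resolution derivation of some $K_M\subseteq R_M$ from $\Gamma\cup H$. We write down the image of this derivation under $\psi_M$.

Suppose we have inferred $\psi_t(K_t)$, with $t\ge1$. For each $\beta$, apply Lemma~\ref{lem:switch} with $\Delta=\psi_t(H_t)$ and $\chi=\varphi_{c_t,\beta}\varphi_{c_t,0}$. This flip negates at most four variables. It satisfies $\chi\psi_t=\psi_{t-1}\varphi_{c_t,\beta}$, so by~(\ref{eq:inX}) the lemma applies. We obtain the clauses
\[
\psi_{t-1}\varphi_{c_t,\beta}(K_t),
\]
each inferred from a subset of $\Gamma\cup\psi_{t-1}(H_{t-1})$.

Write $K_t=K_{t-1}\vee L$, where $K_{t-1}\subseteq R_{t-1}$ and $L\subseteq\{r_e:e\in\In(c_t)\}$. The flip $\varphi_{c_t,\beta}$ fixes $K_{t-1}$, because the edges that leave $c_t$ enter later cells. As $\beta$ varies, the image of $L$ runs through all patterns of signs on its variables. So at most three resolution steps give $\psi_{t-1}(K_{t-1})$.

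At the end we have derived a subclause of $\{s\}$, and the unit clause $\neg s$ is in $X$. We have used $O(1)$ steps per cell. Each set $H_t$ has $O(M)$ clauses, so the whole refutation, with its annotations, is computable in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $2$-SR-II]
We translate the previous refutation. Replace each dummy $v$ by two dummies $v^+$ and $v^-$, writing $v^+$ for the literal $v$ and $v^-$ for the literal $\neg v$. To each part of the padding in which $v$ occurred, add the clause $\neg v^+\vee\neg v^-$. Send $v^+$ to $\theta(v)$ and $v^-$ to $\neg\theta(v)$. This is again a padding.

A resolution step on $v$ becomes two resolution steps, using the added clause. A symmetry step that negates $v$ becomes one that swaps $v^+$ and $v^-$. The swap fixes all the added clauses, and acts on translated clauses as the flip acted on the originals, so the step is still local.
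\end{proof}

Lemma~\ref{lem:switch} uses the convention of~\cite{Gae26} that the result of a symmetry step is inferred from $\varphi(\Delta)$. Under a stricter convention, as in~\cite{SS21}, a later symmetry must respect all the input clauses in the history of a clause. Section~\ref{sec:global} is unaffected by this, so SR-II and SRC-II simulate ER with padding under either convention.

\section{Relations with other proof systems}\label{sec:rel}

Call a system \emph{symmetry-complete} if it simulates one of the three systems in Theorem~\ref{thm:main} and is simulated by ER. This covers the last column of Table~\ref{tab}, and all the global, local and dynamic systems of~\cite{Kri85,Urq99,Sze05}. A symmetry-complete system simulates ER with padding.

\subsection{Systems closed under substitutions}

The next theorem is the analogue for symmetry rules of a theorem of Buss and Thapen on blocked clauses~\cite[Section~2.2]{BT21}.

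\begin{thm}\label{thm:closed}
Let $\calP$ be symmetry-complete and let $\calQ$ be closed under substitutions. Then $\calQ$ simulates $\calP$ if and only if $\calQ$ simulates ER.
\end{thm}

\begin{proof}
One direction holds because ER simulates $\calP$. For the other, take an ER refutation of $\Gamma$. Theorem~\ref{thm:main} turns it into a $\calP$-refutation of $\Gamma\cup X$, and the simulation turns this into a $\calQ$-refutation. Applying $\theta$ gives a $\calQ$-refutation of $\Gamma$.
\end{proof}

\begin{cor}\label{cor:sep}
Every symmetry-complete system, and in particular $1$-SRC-II and $1$-SRC-III, has polynomial size refutations of formulas that require exponential size in resolution. The same holds with constant-depth Frege or cutting planes in place of resolution.
\end{cor}

\begin{proof}
The pigeonhole formulas and the clique-coloring formulas have polynomial size ER refutations (see~\cite{CR79,BT21}). So, suitably padded, they have polynomial size refutations in every symmetry-complete system. The pigeonhole formulas require size $2^{\Omega(n)}$ in resolution~\cite{Hak85} and size $2^{n^{\Omega(1)}}$ in Frege of any fixed depth~\cite{KPW95,PBI93}. The clique-coloring formulas require size $2^{n^{\Omega(1)}}$ in cutting planes~\cite{Pud97}. Applying $\theta$ transfers these lower bounds to the padded formulas.
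\end{proof}

\subsection{Frege and permutation Frege}

\emph{Permutation Frege} is a Frege system with an extra rule, which infers $\pi(A)$ from $A$ for any permutation $\pi$ of the variables. EF simulates it~\cite{KP89}. Frege formulas can express errors directly, so here the padding can be much simpler. Let $P_m$ be the formula $\bigwedge_{i\le m}(t_i\leftrightarrow\neg f_i)$, in variables that do not occur in the tautology being proved.

\begin{lem}\label{lem:perm}
From an EF proof of $A$ with $m$ extension variables we can compute in polynomial time a permutation Frege proof of $P_m\to A$, in which every permutation is a transposition.
\end{lem}

\begin{proof}
Name the extension variables $t_1,\dots,t_m$ in order, and assume that no $f_i$ occurs in the proof. Let $E_i$ be the extension axiom $t_i\leftrightarrow B_i$, where $B_i$ contains none of $t_i,\dots,t_m$. We prove
\[
P_m\wedge E_1\wedge\dots\wedge E_i\to A
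\]
for $i=m,\dots,0$. For $i=m$ this follows from the deduction theorem. Given the formula for $i\ge1$, swap $t_i$ and $f_i$. This fixes $A$, $B_i$ and $E_1,\dots,E_{i-1}$. It replaces $P_m$ with a trivially equivalent formula, and replaces $E_i$ with $f_i\leftrightarrow B_i$. There is a short Frege proof that $P_m$ implies $E_i\vee(f_i\leftrightarrow B_i)$. So we obtain the formula for $i-1$.
\end{proof}

\begin{thm}\label{thm:frege}
Let $\calP$ be any symmetry-complete system. The following are equivalent.
\begin{enumerate}
\item Frege simulates EF.
\item Frege simulates permutation Frege.
\item Frege simulates $\calP$.
\end{enumerate}
\end{thm}

\begin{proof}
Item 1 implies the others, since EF simulates both systems. Assume item~2. By Lemma~\ref{lem:perm}, an EF proof of $A$ yields a Frege proof of $P_m\to A$. Substituting $1$ for each $t_i$ and $0$ for each $f_i$ yields a Frege proof of $A$.

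Assume item 3. By Theorem~\ref{thm:closed}, Frege simulates ER on sets of clauses. An EF proof of $A$ gives an ER refutation of the Tseitin encoding of $\neg A$, and hence a Frege refutation of it. Replacing each encoding variable by the subformula that it names gives a Frege proof of $A$.
\end{proof}

So if EF is stronger than Frege, as is generally expected, then Frege cannot simulate even resolution with local flips of single variables.

\subsection{Canonical NP pairs and interpolation}

The \emph{canonical pair} of $\calP$~\cite{Raz94} consists of two disjoint NP sets of pairs $(\Gamma,1^m)$. In the first, $\Gamma$ has a $\calP$-refutation of size at most $m$. In the second, $\Gamma$ is satisfiable. A reduction between two such pairs is a polynomial time function mapping first set into first set and second into second.

\begin{thm}\label{thm:pairs}
If $\calP$ is symmetry-complete, then the canonical pairs of $\calP$ and ER reduce to each other.
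\end{thm}

\begin{proof}
The simulation of $\calP$ by ER gives one reduction. For the other, send $(\Gamma,1^m)$ to $(\Gamma\cup X,1^{m'})$. Here $X$ is the padding for $m$ and the number of variables of $\Gamma$, and $m'$ is the polynomial size bound given by Theorem~\ref{thm:main}. If $\Gamma$ is satisfiable then so is $\Gamma\cup X$. If $\Gamma$ has an ER refutation of size at most $m$, then $\Gamma\cup X$ has a $\calP$-refutation of size at most $m'$.
\end{proof}

A system is weakly automatable exactly when its canonical pair can be separated in polynomial time~\cite{AB04}. So no symmetry-complete system is weakly automatable unless ER is.

A system has \emph{feasible interpolation} if, whenever $A(\vec p,\vec q\,)\cup B(\vec p,\vec r\,)$ has a refutation, with $\vec p,\vec q,\vec r$ disjoint, there is a circuit $I(\vec p\,)$ with the following properties. Its size is polynomial in the size of the formula and the refutation. It outputs $0$ if $A(\vec p,\cdot)$ is satisfiable, and $1$ if $B(\vec p,\cdot)$ is satisfiable. Kraj\'\i\v cek and Pudl\'ak~\cite{KP98} showed that if ER has feasible interpolation, then RSA can be broken by polynomial size circuits.

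\begin{thm}\label{thm:interp}
If some symmetry-complete system has feasible interpolation, then so does ER.
\end{thm}

\begin{proof}
Suppose $A\cup B$ has an ER refutation of size $m$, and let $X$ be the corresponding padding. Form $A^*$ by adding to $A$ the parts $X_j$ for which $x_j$ is among $\vec q$. Form $B^*$ by adding all other parts to $B$. By item~2 of Definition~\ref{def:pad}, the only variables that $A^*$ and $B^*$ can share are $\vec p$ and some dummies $\vec w$ that $\theta$ sends to constants.

By Theorem~\ref{thm:main} and the assumption, there is a polynomial size interpolant $I(\vec p,\vec w)$ for $A^*$ and $B^*$. Any assignment to the original variables that satisfies $A$ extends, by $\theta$, to one that satisfies $A^*$, and the same holds for $B$ and $B^*$. Hence $I(\vec p,\theta(\vec w))$ is an interpolant for $A$ and $B$.
\end{proof}

\section{Open problems}\label{sec:open}

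The main remaining question is the other half of Buss's problem: does permutation Frege simulate EF without padding? By Lemma~\ref{lem:perm}, this holds if and only if permutation Frege is closed under substituting constants for variables. There is a heuristic reason for doubt. An assignment to $n$ variables, extended by zeros, has at most $n$ ones, and permutations do not change this number. So without a hypothesis such as $P_m$, new variables seem to provide only a limited amount of working memory.

Table~\ref{tab} leaves a gap for the global rule when $2\le k\le 27$. We have not tried to optimize the constant $28$. Already $3$-SRC-I is exponentially stronger than resolution~\cite{Gae26}, and it would be interesting to know the least $k$ for which $k$-SRC-I simulates ER with padding.

Finally, Theorem~\ref{thm:main} shows that the dynamic hierarchy collapses up to effective simulation. We do not know whether it collapses under ordinary simulation, that is, whether $k$-SRC-III simulates SRC-III for some fixed $k$.

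\end{document}
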